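\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent{\bf Proof}~}{\hfill$\square$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\Dscr{{\cal D}}
\def\Fscr{{\cal F}}
\def\df{{\rm def}}
\def\Inv{{\rm Inv}}
\def\eps{\varepsilon}
\def\gg{{\mathfrak g}}
\def\uu{{\mathfrak u}}
\def\tl{\trianglelefteq}

\begin{document}

\title{Separated systems of chamber weights\\ and the purity phenomenon in all Lie types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small
Leclerc and Zelevinsky described the quasi-commuting quantum flag minors of
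$SL_n$ by means of \emph{weakly separated} sets, and conjectured that all
maximal quasi-commuting families have the same size. This \emph{purity}
conjecture is now a theorem.

We solve the same problem for every semisimple group. We give a criterion, in
terms of the Weyl group alone, for two quantum flag minors to quasi-commute. We
then prove that purity holds \emph{if and only if the Dynkin diagram has no
branch vertex}: it is true in types $A,B,C,F,G$ and false in types $D,E$. In the
pure cases, all maximal families are connected by flips. We also prove that
\emph{strong} separation is pure for every Coxeter group. Types $B$ and $C$ are
handled with the combined tilings of Danilov, Karzanov and Koshevoy.
\end{quote}

\parskip=3pt

\section{Introduction} \label{sec:intr}

Let $\Phi$ be the root system of a complex semisimple Lie algebra $\gg$, with
simple roots $\alpha_1,\ldots,\alpha_r$, fundamental weights
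$\omega_1,\ldots,\omega_r$, Weyl group $W=\langle s_1,\ldots,s_r\rangle$, and
invariant inner product $(\cdot,\cdot)$. The set of positive roots is denoted by
$\Phi^+$, and $N:=|\Phi^+|$. The weights $w\omega_i$ with $w\in W$ are called
\emph{chamber weights}~\cite{BZ1}. They form a set $\Gamma$, which indexes the
quantum flag minors $\Delta_\gamma$. In type $A_{n-1}$, the chamber weights are
the proper non-empty subsets of $[n]=\{1,\ldots,n\}$.

For arbitrary weights $\gamma,\delta,\delta'$, we write:
\begin{numitem} \label{eq:relations}
\begin{itemize}
\item[(i)] $\delta'\preceq\delta$ if $\delta'$ is obtained from $\delta$ by a
series of reflections, each in a positive root on which the current weight is
negative (this is the \emph{Bruhat order} on the orbit $W\delta$, whose least
element is the dominant weight $\delta^+$);
\item[(ii)] $\gamma\to\delta$ if $(\gamma,\beta)>0>(\delta,\beta)$ for some
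$\beta\in\Phi^+$;
\item[(iii)] $h(\gamma,\delta):=\max\{(\gamma,\delta')\colon
\delta'\preceq\delta\}$.
\end{itemize}
\end{numitem}
The \emph{defect} of the pair $\gamma,\delta$ is the number
\begin{equation} \label{eq:defect}
\df(\gamma,\delta):=h(\gamma,\delta)+h(\delta,\gamma)-(\gamma,\delta)-(\gamma^+,\delta^+).
\end{equation}

\noindent\textbf{Definitions.} ~Weights $\gamma,\delta$ are \emph{strongly
separated} if at most one of $\gamma\to\delta$ and $\delta\to\gamma$ holds. They
are \emph{weakly separated}, written $\gamma\sim\delta$, if
$\df(\gamma,\delta)=0$. A subset of $\Gamma$ whose members are pairwise strongly
(weakly) separated is an \emph{s-collection} (resp. a \emph{w-collection}). A
\emph{domain} $\Dscr\subseteq\Gamma$ is \emph{s-pure} (\emph{w-pure}) of
\emph{rank} $k$ if every inclusion-wise maximal s-collection (resp.
w-collection) in $\Dscr$ has $k$ members.
\medskip

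Put $\Inv(w):=\{\beta\in\Phi^+\colon w^{-1}\beta\notin\Phi^+\}$, and write
$u\le w$ if $\Inv(u)\subseteq\Inv(w)$ (the \emph{weak order}). For $C\subseteq W$,
let $\Gamma(C):=\{v\omega_i\colon v\in C,\ i\in[r]\}$. An interval $[u,w]$ of the
weak order gives the \emph{chamber domain} $\Dscr(u,w):=\Gamma([u,w])$. In
particular, $\Gamma=\Dscr(e,w_0)$, where $w_0$ is the longest element.

Next, let $s_is_j$ have order $m\ge3$. A left coset of $\langle s_i,s_j\rangle$
is an interval $[u,u']$ with two maximal chains $C',C''$. A \emph{flip} replaces
the $m-2$ weights of $\Gamma(C')-\Gamma(C'')$ by the $m-2$ weights of
$\Gamma(C'')-\Gamma(C')$, in a collection that contains the former together with
the four ``witnesses'' $u\omega_i,u\omega_j,u'\omega_i,u'\omega_j$.

In type $A$ these notions turn into those of Leclerc and Zelevinsky~\cite{LZ}
(their definition of weak separation is recalled in Sect.~\ref{ssec:BC}). There
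the picture is complete.

\begin{theorem}[\cite{LZ,DKK1,DKK2}] \label{tm:A}
In type $A$, two quantum flag minors quasi-commute if and only if their index
sets are weakly separated in the sense of~{\rm\cite{LZ}}. All maximal strongly
separated collections, and all maximal weakly separated ones, have $N+r$
members. Any two maximal weakly separated collections are connected by flips.
\end{theorem}

The w-purity in this theorem was conjectured in~\cite{LZ} and proved
in~\cite{DKK2}, and by another method in~\cite{OPS}. In~\cite{DKK3}, Danilov,
Karzanov and Koshevoy represented the maximal w-collections by planar
\emph{combined tilings} and found many more pure domains. All these arguments use
subsets of $[n]$ and planar pictures, whereas quantum flag minors exist for every
$\gg$. Our aim is to determine what becomes of Theorem~\ref{tm:A} in an arbitrary
type.

The criterion and the size bound survive in full.

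\begin{theorem} \label{tm:crit}
Let $\Phi$ be arbitrary.
\begin{itemize}
\item[\rm(i)] The minors $\Delta_\gamma,\Delta_\delta$ quasi-commute if and only
if $\gamma\sim\delta$. In this case
$\Delta_\gamma\Delta_\delta=q^{h(\gamma,\delta)-h(\delta,\gamma)}\Delta_\delta\Delta_\gamma$.
\item[\rm(ii)] The largest size of a w-collection is $N+r$.
\end{itemize}
\end{theorem}

Purity depends on the shape of the Dynkin diagram. This is our main result.

\begin{theorem} \label{tm:main}
The domain $\Gamma$ is w-pure if and only if the Dynkin diagram of $\Phi$ has no
vertex with three neighbors, i.e., no component of type $D_n$ $(n\ge4)$, $E_6$,
$E_7$ or $E_8$. When this holds,
\begin{itemize}
\item[\rm(i)] any two maximal w-collections in $\Gamma$ are connected by a
sequence of flips passing through maximal w-collections;
\item[\rm(ii)] each chamber domain $\Dscr(u,w)$ is w-pure of rank
$\ell(w)-\ell(u)+r$.
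\end{itemize}
\end{theorem}

Strong separation makes sense for any Coxeter group of finite rank $r$, and here
no restriction on the diagram is needed.

\begin{theorem} \label{tm:strong}
Let $W$ be a finite or infinite Coxeter group, and let $u\le w$. The maximal
s-collections in $\Dscr(u,w)$ are exactly the sets $\Gamma(C)$, where $C$ is a
maximal chain in $[u,w]$. So $\Dscr(u,w)$ is s-pure of rank $\ell(w)-\ell(u)+r$.
\end{theorem}

Let us compare this with earlier work outside type $A$. The minors attached to
one reduced word are known to quasi-commute; see~\cite{Cal,BZ2}. There are also
compatibility criteria in terms of $R$-matrices of quiver Hecke
algebras~\cite{KKKO} and of $F$-polynomials~\cite{Cao}.
Expression~\eqref{eq:defect} was suggested by Crawley-Boevey's formula for
${\rm Ext}^1$ over a preprojective algebra~\cite{CB}, combined with the relation
between such modules and polytopes~\cite{BK}. Our proof of Theorem~\ref{tm:crit}
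is direct and uses none of these theories. Note that extending a family of minors
to a cluster does not prove purity, since the added cluster variables need not be
minors.

The closest purity results are those of Karpman~\cite{Kar} and of Danilov,
Karzanov and Koshevoy~\cite{DKK4} on \emph{symmetric} weakly separated
collections of subsets of $[2n]$. Such collections may contain sets that do not
correspond to chamber weights of type $B_n$ or $C_n$. What we have to show in
these types is that such sets can always be avoided.

Section~\ref{sec:defect} studies the defect and proves Theorem~\ref{tm:crit}.
Section~\ref{sec:strong} proves Theorem~\ref{tm:strong}.
Section~\ref{sec:linear} establishes purity and flip connectivity for diagrams
without branching. Three propositions used along the way are proved in
Sect.~\ref{sec:proofs}. Finally, Sect.~\ref{sec:domains} treats chamber domains
and branched diagrams, which completes the proof of Theorem~\ref{tm:main}.
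\medskip

\noindent\textbf{Additional notation.} For a weight $\gamma$, let $\ell(\gamma)$
be the number of positive roots on which $\gamma$ is negative. Let $\pi_i\gamma$
be the member of $\{\gamma,s_i\gamma\}$ that is non-negative on $\alpha_i$. For
$J\subseteq[r]$, we denote by $\Phi_J$ and $W_J$ the corresponding subsystem and
subgroup, and by $\gamma_J$ the orthogonal projection of $\gamma$ to the span of
$\Phi_J$. For sets, $Xij$ stands for $X\cup\{i,j\}$, and $X-k$ for $X-\{k\}$.
Standard facts on the weak and Bruhat orders can be found in~\cite{BB}.

Put $S(\gamma,\delta):=\{\beta\in\Phi\colon(\gamma,\beta)>0>(\delta,\beta)\}$. Then
$\gamma\to\delta$ means that $S(\gamma,\delta)$ meets $\Phi^+$. Since $s_i$
permutes $\Phi^+-\{\alpha_i\}$,
\begin{numitem} \label{eq:arrow}
if $(\gamma,\alpha_i)\le0$ and $(\delta,\alpha_i)\le0$, then $\gamma\to\delta$ is
equivalent to $s_i\gamma\to s_i\delta$.
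\end{numitem}


\section{The defect and its quantum interpretation} \label{sec:defect}

\subsection{A recursion} \label{ssec:rec}

Let $I(\delta):=\{\delta'\colon\delta'\preceq\delta\}$. By the lifting property of
the Bruhat order, $I(\delta)$ is closed under each $\pi_i$, and
$I(\delta)=I(s_i\delta)\cup s_iI(s_i\delta)$ whenever $(\delta,\alpha_i)\le0$.
Hence $h$ is determined by the rules
\begin{numitem} \label{eq:rec}
$h(\gamma,\delta)=h(\pi_i\gamma,s_i\delta)$ if $(\delta,\alpha_i)\le0$, and
$h(\gamma,\delta)=(\gamma,\delta)$ if $\delta$ is dominant.
\end{numitem}

\begin{lemma} \label{lm:basic}
{\rm(i)} $h(\delta,\gamma)=h(-\gamma,-\delta)=\max\{(\gamma,\delta')\colon
\delta'\succeq\delta\}$.

{\rm(ii)} The defect is linear in each argument as long as that argument stays
in one closed Weyl chamber.

{\rm(iii)} If $\gamma\in W_J\gamma^+$ and $\delta\in W_J\delta^+$, then
$\df(\gamma,\delta)$ equals the defect of $\gamma_J,\delta_J$ in $\Phi_J$.
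\end{lemma}

\begin{proof}
(i) The second equality holds because negation reverses $\preceq$. For the first
we use induction on $\ell(\gamma)$. If $\gamma$ is dominant, both sides equal
$(\gamma,\delta)$. If $(\gamma,\alpha_i)<0$, then \eqref{eq:rec} gives
$h(\delta,\gamma)=h(\pi_i\delta,s_i\gamma)$ and
$$
h(-s_i\gamma,-\pi_i\delta)=h(-\gamma,-s_i\pi_i\delta)=h(-\gamma,-\pi_i\delta).
$$
One of the last two numbers is $h(-\gamma,-\delta)$, and induction applies.

(ii) If $u=s_{i_1}\cdots s_{i_k}$ is a reduced expression and $\mu$ is dominant,
then $h(\gamma,u\mu)=(\pi_{i_k}\cdots\pi_{i_1}\gamma,\mu)$ by~\eqref{eq:rec}. So
$h(\gamma,\delta)$ is linear in $\delta$ on each chamber. By~(i), so is
$h(\delta,\gamma)$.

(iii) The sets $I(\gamma),I(\delta)$ lie in $W_J$-orbits and project onto the
corresponding sets for $\Phi_J$. The components orthogonal to $\Phi_J$ add the
same constant to each of the four terms of~\eqref{eq:defect}.
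\end{proof}

\subsection{Quasi-commutation} \label{ssec:quantum}

We follow the conventions of~\cite{Jan}. The inner product is scaled so that
$(\alpha,\alpha)\in2{\mathbb Z}$ for all roots, and the ground field is
${\mathbb Q}(q^{1/D})$ for a suitable integer $D$. The algebra $U=U_q(\gg)$ has
generators $E_i,F_i,K_i^{\pm1}$ and coproduct
$$
E_i\mapsto E_i\otimes1+K_i\otimes E_i,\qquad
F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i .
$$
The subalgebras generated by the $E_i$ and by the $F_i$ are denoted by $U^+$ and
$U^-$, and subscripts indicate weight spaces.

Let $V(\lambda)$ be the simple module with highest vector $v_\lambda$. The
\emph{quantum flag algebra} is $A=\bigoplus V(\lambda)$, summed over the dominant
weights. Its product is given by the $U$-linear maps
$V(\lambda)\otimes V(\mu)\to V(\lambda+\mu)$ sending $v_\lambda\otimes v_\mu$ to
$v_{\lambda+\mu}$. It has no zero divisors~\cite{Jos}. At $q=1$ it specializes,
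together with the action of $E_i,F_i$, to the coordinate ring of the base affine
space, which is factorial.

For a weight $\gamma$, let $\Delta_\gamma$ span the line $V(\gamma^+)_\gamma$. For
$\gamma\in\Gamma$, this is a \emph{quantum flag minor}. Elements $x,y$
\emph{quasi-commute} if $xy=c\,yx$ for a scalar $c$. The braiding of
$U$-modules~\cite[Ch.~7]{Jan} shows that, for $x\in V(\lambda)_\gamma$ and
$y\in V(\mu)_\eta$,
\begin{equation} \label{eq:R}
xy-q^{(\lambda,\mu)-(\gamma,\eta)}\,yx\ \in\ \sum\nolimits_{\nu\ne0}(U^-_{-\nu}y)(U^+_\nu x).
\end{equation}

For a non-zero weight vector $y\in V(\mu)$, let $h^\pm(\gamma,y)$ be the maximum
of $(\gamma,\eta')$ over the weights $\eta'$ of $U^\pm y$. The key fact is that
these two numbers cannot both be small.

\begin{prop} \label{pr:ineq}
For any weight $\gamma$ and any non-zero $z\in V(\Lambda)_\zeta$,
$$
h^+(\gamma,z)+h^-(\gamma,z)\ \ge\ (\gamma^+,\Lambda)+(\gamma,\zeta).
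$$
\end{prop}

We postpone the proof to Sect.~\ref{ssec:ineq}. It yields a criterion in which
only one of the two elements has to be a minor.

\begin{theorem} \label{tm:general}
Let $0\ne y\in V(\mu)_\eta$ and $h^\pm:=h^\pm(\gamma,y)$. Then $\Delta_\gamma$
and $y$ quasi-commute if and only if $h^++h^-=(\gamma^+,\mu)+(\gamma,\eta)$. In
this case $\Delta_\gamma y=q^{h^+-h^-}y\Delta_\gamma$.
\end{theorem}

\begin{proof}
Put $x:=\Delta_\gamma$ and $\lambda:=\gamma^+$. Each weight $\gamma'\ne\gamma$ of
$V(\lambda)$ satisfies $(\gamma,\gamma')<(\gamma,\gamma)$. Therefore,
\begin{numitem} \label{eq:kill}
an element of $U$ of weight $\nu\ne0$ kills $x$ unless $(\gamma,\nu)<0$.
\end{numitem}

Take $u\in U^+_\nu$ with $(\gamma,\eta+\nu)\ge h^+$, and expand $u(xy)$ and $u(yx)$
by the coproduct. Consider a term in which a part of weight $\nu'\ne0$ acts on
$x$. Either it kills $x$, or $(\gamma,\eta+\nu-\nu')>h^+$ by~\eqref{eq:kill}, and
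then the remaining part kills $y$. Hence
$$
u(xy)=q^{(\gamma,\nu)}x\,(uy)\qquad\mbox{and}\qquad u(yx)=(uy)\,x.
$$
If $y':=uy\ne0$, then $(\gamma,\eta+\nu)=h^+$. In this case
$(U^-_{-\nu'}x)(U^+_{\nu'}y')=0$ for all $\nu'\ne0$, again by~\eqref{eq:kill} and
the definition of $h^+$. So~\eqref{eq:R} gives $y'x=q^{(\lambda,\mu)-h^+}xy'$.
Thus, for each scalar $c$ and each $u$ as above,
\begin{equation} \label{eq:plus}
u(xy-c\,yx)=\bigl(q^{h^+-(\gamma,\eta)}-c\,q^{(\lambda,\mu)-h^+}\bigr)\,x\,(uy).
\end{equation}

Now take $u\in U^-_{-\nu}$ with $(\gamma,\eta-\nu)\ge h^-$. The same reasoning
gives $u(xy)=x\,(uy)$, $u(yx)=q^{-(\gamma,\nu)}(uy)\,x$, and
$x\,(uy)=q^{(\lambda,\mu)-h^-}(uy)\,x$. Thus,
\begin{equation} \label{eq:minus}
u(xy-c\,yx)=\bigl(q^{(\lambda,\mu)-h^-}-c\,q^{h^--(\gamma,\eta)}\bigr)\,(uy)\,x.
\end{equation}

Suppose that $xy=c\,yx$. In each of \eqref{eq:plus} and~\eqref{eq:minus} we can
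choose $u$ with $uy\ne0$. So both brackets vanish, which is equivalent to
$h^++h^-=(\lambda,\mu)+(\gamma,\eta)$ together with $c=q^{h^+-h^-}$.

Conversely, assume these two equalities, and suppose that
$z:=xy-c\,yx\in V(\lambda+\mu)_{\gamma+\eta}$ is non-zero. By \eqref{eq:plus}
and~\eqref{eq:minus}, $h^\pm(\gamma,z)<(\gamma,\gamma)+h^\pm$. Adding these, we get
$$
h^+(\gamma,z)+h^-(\gamma,z)<(\lambda,\lambda+\mu)+(\gamma,\gamma+\eta),
$$
contrary to Proposition~\ref{pr:ineq}.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{tm:crit}(i)}. ~If $(\delta,\alpha_i)\le0$,
then the Demazure module $U^+\Delta_\delta$ equals
$\sum_kF_i^kU^+\Delta_{s_i\delta}$~\cite{Kas}. In particular, its set of weights is
$s_i$-invariant. It follows that $h^+(\gamma,\Delta_\delta)$
obeys~\eqref{eq:rec}, so it equals $h(\gamma,\delta)$. Symmetrically,
$h^-(\gamma,\Delta_\delta)=h(-\gamma,-\delta)=h(\delta,\gamma)$. Now apply
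Theorem~\ref{tm:general}. \hfill$\square$
\medskip

This argument is valid for all weights, not only for those in $\Gamma$. The same
is true of the following consequences.

\begin{corollary} \label{cor:prop}
{\rm(i)} The defect is non-negative. If $\delta_1,\delta_2$ lie in one closed
chamber, then $\gamma\sim\delta_1+\delta_2$ if and only if $\gamma\sim\delta_1$
and $\gamma\sim\delta_2$.

{\rm(ii)} Strongly separated weights are weakly separated.

{\rm(iii)} If $\gamma\sim\delta$, then $\pi_i\gamma\sim\pi_i\delta$.

{\rm(iv)} If $\gamma\sim\delta$, then $\gamma_J\sim\delta_J$ in $\Phi_J$.
\end{corollary}

\begin{proof}
(i) Apply Proposition~\ref{pr:ineq} to $\Delta_\delta$, and use
Lemma~\ref{lm:basic}(ii).

(ii) Let $\gamma\not\to\delta$. Then $(\delta,\alpha_i)<0$ implies
$(\gamma,\alpha_i)\le0$. So \eqref{eq:arrow}, \eqref{eq:rec} and induction on
$\ell(\delta)$ give $h(\gamma,\delta)=(\gamma,\delta)$. Since always
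$h(\delta,\gamma)\le(\gamma^+,\delta^+)$, the defect is at most zero.

(iii) Let $k,k'$ be maximal with $E_i^k\Delta_\gamma\ne0$ and
$E_i^{k'}\Delta_\delta\ne0$. These vectors are multiples of
$\Delta_{\pi_i\gamma}$ and $\Delta_{\pi_i\delta}$. Apply $E_i^{k+k'}$ to the
equality $\Delta_\gamma\Delta_\delta=c\,\Delta_\delta\Delta_\gamma$.

(iv) Let $U_J\subseteq U$ be the quantum group of $\Phi_J$. The modules
$U_J\Delta_\gamma$ and $U_J\Delta_\delta$ are simple, with extremal vectors
$\Delta_\gamma$ and $\Delta_\delta$. Let $x,y$ be their highest vectors, and let
$V$ be the simple $U_J$-module whose highest weight is that of $xy$. Project
$\Delta_\gamma\Delta_\delta=c\,\Delta_\delta\Delta_\gamma$ to the $V$-isotypic
component of $A$. We obtain
$\phi(\Delta_{\gamma_J}\Delta_{\delta_J})=c\,\phi'(\Delta_{\delta_J}\Delta_{\gamma_J})$,
where the products are taken in the quantum flag algebra of $\Phi_J$, and
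$\phi,\phi'\colon V\to A$ are the embeddings sending the highest vector to $xy$
and $yx$. Both sides are non-zero. Hence $\phi,\phi'$ have the same image and are
proportional. So $\Delta_{\gamma_J}$ and $\Delta_{\delta_J}$ quasi-commute.
\end{proof}

\subsection{The size of a w-collection} \label{ssec:size}

Here the operators $\pi_i$ play the role that the contraction of an element of
$[n]$ plays in type $A$.
\medskip

\noindent\emph{Proof of Theorem~\ref{tm:crit}(ii)}. ~Let $\Fscr$ be a
w-collection, and fix $i$. We claim that $\Fscr$ contains at most one pair
$\{\gamma,s_i\gamma\}$ with $\gamma\ne s_i\gamma$.

Let $\{\gamma,s_i\gamma\}$ and $\{\delta,s_i\delta\}$ be such pairs, with
$a:=(\gamma,\alpha_i)>0$ and $b:=(\delta,\alpha_i)>0$. Put $x:=\Delta_\gamma$,
$y:=\Delta_\delta$, $x':=F_ix$ and $y':=F_iy$, and let $xy=c\,yx$. Since $E_ix=0$,
we have $E_i(xz)=q^ax\,(E_iz)$ and $E_i(zx)=(E_iz)\,x$ for all $z$. Applying powers
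of $E_i$ to the relation between $x$ and $\Delta_{s_i\delta}$, we find that
$xy'=cq^a\,y'x$. Similarly, $yx'=c^{-1}q^b\,x'y$. Now apply $F_i$ to $xy=c\,yx$.
This gives
$$
(1-q^{-2a})\,xy'=(q^b-q^{-b})\,x'y .
$$
Divide by $q-1$ and specialize at $q=1$, having scaled $x,y$ so that they remain
non-zero. The result is $a\,xy'=b\,x'y$ in a factorial ring. The elements
$x,x',y$ are irreducible there, since their degrees are fundamental weights. As
$x$ and $x'$ have different weights, $x$ is proportional to $y$. So
$\gamma=\delta$, as claimed.

Thus $\pi_i\Fscr$ has at least $|\Fscr|-1$ members, and it is a w-collection by
Corollary~\ref{cor:prop}(iii). The $N$ operators $\pi_i$ along a reduced word for
$w_0$ take $\Gamma$ to $\{\omega_1,\ldots,\omega_r\}$. Hence $|\Fscr|\le N+r$. The
bound is attained, by Theorem~\ref{tm:strong} (proved independently below) and
Corollary~\ref{cor:prop}(ii). \hfill$\square$


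\section{Strong separation in Coxeter groups} \label{sec:strong}

In this section $W$ is any Coxeter group of rank $r$. The roots lie in its
geometric representation, and $\omega_1,\ldots,\omega_r$ is the basis of the dual
space that is dual to the simple roots. We write $(\gamma,\beta)$ for the natural
pairing. Everything follows from a transitivity property.

\begin{prop} \label{pr:trans}
Let $\gamma,\delta,\kappa\in\Gamma$, and let $\delta$ be strongly separated from
$\gamma$ and from $\kappa$. If $\gamma\to\delta$ and $\delta\to\kappa$, then
$\gamma\to\kappa$.
\end{prop}

\begin{proof}
Both $S(\gamma,\delta)$ and $S(\delta,\kappa)$ are non-empty subsets of $\Phi^+$.
Suppose that $\gamma\not\to\kappa$, and take any $\alpha\in S(\gamma,\delta)$ and
$\beta\in S(\delta,\kappa)$. Then $(\kappa,\alpha)\ge0$, and a strict inequality
would put $-\alpha$ in $S(\delta,\kappa)$. So $(\kappa,\alpha)=0$. Similarly,
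$(\gamma,\beta)=0$.

Consider the root $\beta':=s_\alpha\beta=\beta-c\alpha$. If $c<0$, then $\beta'$ is
a positive root in $S(\gamma,\kappa)$. If $c>0$, then $\beta'\in S(\delta,\kappa)$
and $-\beta'\in S(\gamma,\delta)$. Both are impossible. Thus,
\begin{numitem} \label{eq:orth}
each $\beta\in S(\delta,\kappa)$ is orthogonal to $S(\gamma,\delta)$ and satisfies
$(\gamma,\beta)=0$.
\end{numitem}

This statement does not involve positivity, so we may move the three weights by
a common element of $W$. Hence we may assume that $\delta=\omega_j$ and
$\gamma=v\omega_i$, where $v$ is the shortest element of
$W_{[r]-j}\,v\,W_{[r]-i}$. Then $\Inv(v)\subseteq-S(\gamma,\delta)$, and $v\ne e$
because $S(\gamma,\delta)\ne\emptyset$.

Let $J$ be the set of indices occurring in a reduced word for $v$. The only left
descent of $v$ is $j$, and the only right descent is $i$. So $J$ contains $i,j$
and is connected in the Coxeter graph. Also $\Inv(v)$ and
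$\{\alpha_k\colon k\in J\}$ have the same linear span.

Take $\beta\in S(\delta,\kappa)$. By~\eqref{eq:orth}, it is orthogonal to all
$\alpha_k$ with $k\in J$. So $v\beta=\beta$, and $(\omega_i,\beta)=(\gamma,\beta)=0$.
On the other hand, $(\omega_j,\beta)>0$. Thus $\beta$ is a positive root whose
support contains $j$ but not $i$. Since $J$ is connected, some $k\in J$ lies
outside this support and is adjacent to it. Then $(\beta,\alpha_k)<0$; a
contradiction.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{tm:strong}}. ~Let $C$ be a maximal chain in
$[u,w]$. If $v\le v'$, then $v'\omega_i\not\to v\omega_j$. So $\Gamma(C)$ is an
s-collection. Each step $v<vs_i$ of $C$ adds exactly one weight, namely
$vs_i\omega_i$. This weight is new, because it is negative on $v\alpha_i$ and the
earlier weights are not. Hence $|\Gamma(C)|=\ell(w)-\ell(u)+r$.

It remains to embed an arbitrary s-collection $\Fscr\subseteq\Dscr(u,w)$ in some
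$\Gamma(C)$. Each $\gamma\in\Dscr(u,w)$ satisfies
\begin{numitem} \label{eq:domain}
$(\gamma,\beta)\le0$ for $\beta\in\Inv(u)$, and $(\gamma,\beta)\ge0$ for
$\beta\in\Phi^+-\Inv(w)$,
\end{numitem}
and this is all that we will use. By Proposition~\ref{pr:trans}, $\to$ is a
strict partial order on $\Fscr$. So we can list $\Fscr$ as
$\gamma_1,\ldots,\gamma_m$ with $\gamma_k\not\to\gamma_l$ for $l\le k$.

Let $\gamma_k=u_k\omega_i$ with $u_k$ shortest. Then
$\Inv(u_k)=\{\beta\in\Phi^+\colon(\gamma_k,\beta)<0\}$, so $u_k\le w$. Write
$u_k^{-1}w=ab$, where $a\in W_{[r]-i}$ and $b$ is shortest in $W_{[r]-i}\,b$, and
put $w_k:=u_ka$. Then $v\omega_i=\gamma_k$ for all $v\in[u_k,w_k]$, and
$$
\Inv(w_k)=\{\beta\in\Inv(w)\colon(\gamma_k,\beta)\le0\}.
$$
We have $u\le w_k$ by~\eqref{eq:domain}, and $u_l\le w_k$ for $l\le k$ because
$\gamma_k\not\to\gamma_l$. So the join $v_k:=u\vee u_1\vee\cdots\vee u_k$, taken in
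the lattice $[e,w]$, lies in $[u_k,w_k]$. Any maximal chain $C$ refining
$u\le v_1\le\cdots\le v_m\le w$ is as required. \hfill$\square$
\medskip

The case $m=1$ of this argument shows that \eqref{eq:domain} characterizes the
members of $\Dscr(u,w)$ among the chamber weights.


\section{Diagrams without branching} \label{sec:linear}

We return to Weyl groups. In this section we prove the ``if'' part of
Theorem~\ref{tm:main} and its assertion~(i). Chamber weights of different
components of $\Phi$ are strongly separated. So, by Lemma~\ref{lm:basic}(iii), we
may assume that $\Phi$ is irreducible. In type $A$, Theorems~\ref{tm:A}
and~\ref{tm:crit}(i) identify $\sim$ with the relation of~\cite{LZ}, and there is
nothing to prove.

\subsection{Types $F_4$ and $G_2$} \label{ssec:FG}

\begin{lemma} \label{lm:rank2}
Let $\gamma\sim\delta$, and let simple roots $\alpha,\alpha'$ belong to
$S(\gamma,\delta)$ and $S(\delta,\gamma)$, respectively. Then $\alpha$ and
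$\alpha'$ are not adjacent.
\end{lemma}

\begin{proof}
Suppose that they are adjacent, and let $s,s'$ be their reflections. By
Corollary~\ref{cor:prop}(iv), we may assume that $\Phi$ has rank two. The angle
$\{x\colon(x,\alpha)\ge0\ge(x,\alpha')\}$ consists of at least two chambers, and
$\gamma$ is interior to it. So if we expand $\gamma$ in the chamber weights of a
chamber containing it, some weight interior to the angle has a positive
coefficient. By Corollary~\ref{cor:prop}(i), we may replace $\gamma$ by this
weight. We do the same with $\delta$.

Now $\gamma=u\omega_i$ and $\delta=v\omega_j$ with $u,v$ shortest. The reduced
word of $u$ begins with $s'$, and that of $v$ with $s$. We may assume that
$\ell(u)\ge\ell(v)$. If the lengths differ, then $v$ precedes $u$ in the Bruhat
order. If they are equal, then the last letters differ, so
$v\omega_i=vs_j\omega_i$ and $vs_j$ precedes $u$. In both cases
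$v\omega_i\preceq\gamma$, whence $h(\delta,\gamma)=(\omega_i,\omega_j)$. Also
$h(\gamma,\delta)\ge(\gamma,s\delta)>(\gamma,\delta)$. So the defect is positive; a
contradiction.
\end{proof}

\begin{prop} \label{pr:FG}
In types $F_4$ and $G_2$, weakly separated chamber weights are strongly
separated.
\end{prop}

\begin{proof}
Take a counterexample $\gamma,\delta$ with $\ell(\gamma)+\ell(\delta)$ minimum.
Neither weight is dominant. If one of them is negative on a simple root, then
the other is positive on it, for otherwise \eqref{eq:arrow} and
Corollary~\ref{cor:prop}(iii) would give a smaller counterexample. So there are
simple roots $\alpha\in S(\gamma,\delta)$ and $\alpha'\in S(\delta,\gamma)$; let
$s,s'$ be their reflections. By Lemma~\ref{lm:rank2}, $\alpha$ and $\alpha'$ are
orthogonal. This settles $G_2$.

We have $\gamma\sim s\delta$ by Corollary~\ref{cor:prop}(iii), so these weights are
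strongly separated by minimality. The root $\alpha'$ shows that
$s\delta\to\gamma$. The same applies with $\gamma$ and $\delta$ exchanged.
Therefore,
\begin{equation} \label{eq:noarrow}
\gamma\not\to s\delta\qquad\mbox{and}\qquad\delta\not\to s'\gamma .
\end{equation}
If $\delta$ were negative on a simple root other than $\alpha$, that root would
lie in $S(\gamma,s\delta)$. So $\delta$ is non-negative on all simple roots except
$\alpha$. Likewise, $\gamma$ is non-negative on all simple roots except $\alpha'$.

Number the diagram of $F_4$ as a path $1,2,3,4$. Then
$s_2\alpha_3=\alpha_3+c\alpha_2$ and $s_3\alpha_2=\alpha_2+c'\alpha_3$ with $cc'=2$.
We will use the positive roots
$$
\beta:=s_2\alpha_3=c\alpha_2+\alpha_3\qquad\mbox{and}\qquad
\beta':=s_3s_2s_3\alpha_4=c\alpha_2+2\alpha_3+\alpha_4 ,
$$
for which $s_3\beta=\beta$ and $s_4\beta'=\beta'$. Exchanging $\gamma,\delta$ and
reversing the numbering if needed, we may assume that $\alpha=\alpha_1$ and
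$\alpha'\in\{\alpha_3,\alpha_4\}$.

The chamber weight $s\delta$ is positive on two simple roots, $\alpha$ and
$\alpha'$, so it is not dominant. It agrees with $\delta$ on $\alpha_3,\alpha_4$.
Hence $(s\delta,\alpha_2)<0$, and \eqref{eq:noarrow} gives $(\gamma,\alpha_2)=0$.
\medskip

\noindent\underline{\emph{Case 1}}: $\alpha'=\alpha_3$. Then $(\delta,\beta)>0$,
while $(s'\gamma,\beta)=(\gamma,\beta)=(\gamma,\alpha_3)<0$. This
contradicts~\eqref{eq:noarrow}.
\medskip

\noindent\underline{\emph{Case 2}}: $\alpha'=\alpha_4$. By symmetry,
$(\delta,\alpha_3)=0$, and therefore $(s\delta,\beta)=c\,(s\delta,\alpha_2)<0$.
By~\eqref{eq:noarrow}, $(\gamma,\beta)\le0$, so $(\gamma,\alpha_3)=0$. Now
$(\delta,\beta')>0$, while $(s'\gamma,\beta')=(\gamma,\beta')=(\gamma,\alpha_4)<0$.
This again contradicts~\eqref{eq:noarrow}.
\end{proof}

By Theorem~\ref{tm:strong}, $\Gamma$ is w-pure in these two types.

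\subsection{Types $B$ and $C$} \label{ssec:BC}

The relations $\to$ and $\sim$ do not change when a weight is multiplied by a
positive number. So $B_n$ and $C_n$ give the same problem, and we consider $C_n$.
Its chamber weights are the non-zero vectors $\gamma\in\{0,\pm1\}^n$.

For $i\in[2n]$ and $X\subseteq[2n]$, put
$$
\bar i:=2n+1-i,\qquad\bar X:=\{\bar i\colon i\in X\},\qquad X^\ast:=[2n]-\bar X .
$$
Call $X$ \emph{isotropic} if $X\cap\bar X=\emptyset$, i.e., if $X\subseteq X^\ast$.
We identify $\gamma$ with the isotropic set
$\{i\colon\gamma_i=1\}\cup\{\bar i\colon\gamma_i=-1\}$.

Write $X\tl Y$ if no element of $X-Y$ lies between two elements of $Y-X$. Weak
separation in the sense of~\cite{LZ} is denoted by $X\parallel Y$. For $|X|<|Y|$
it means that $X\tl Y$, and for $|X|=|Y|$ it means that $X\tl Y$ or $Y\tl X$. Two
sets are strongly separated in type $A$ if both $X\tl Y$ and $Y\tl X$ hold. Since
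$X\tl Y$ is equivalent to $Y^\ast\tl X^\ast$, the involution $\ast$ preserves
$\parallel$.

\begin{lemma} \label{lm:fold}
Non-empty isotropic sets satisfy $X\sim Y$ if and only if $X\parallel Y$ and
$X\parallel Y^\ast$. The last condition is equivalent to $X\tl Y^\ast$.
\end{lemma}

\begin{proof}
Map $\gamma$ to the weight
$\iota\gamma:=(\gamma_1,\ldots,\gamma_n,-\gamma_n,\ldots,-\gamma_1)$ of $A_{2n-1}$.
This doubles inner products and preserves dominance. It turns $s_i,\pi_i$ into
$s_is_{2n-i},\pi_i\pi_{2n-i}$ for $i<n$, and $s_n,\pi_n$ into $s_n,\pi_n$.
By~\eqref{eq:rec}, it doubles the defect. The image of $X$ is the sum of the
chamber weights $X$ and $X^\ast$ of $A_{2n-1}$. These lie in one chamber, as
$X\subseteq X^\ast$. So the first assertion follows from
Corollary~\ref{cor:prop}(i).

For the second, note that $|X|\le n\le|Y^\ast|$. If $|X|=|Y^\ast|$, then
$X=X^\ast$ and $Y=Y^\ast$, so $X\tl Y$ and $Y\tl X$ are equivalent.
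\end{proof}

Thus, $\Fscr\subseteq\Gamma$ is a w-collection if and only if
$\Fscr\cup\Fscr^\ast$ is weakly separated in $2^{[2n]}$. The next two propositions
are proved in Sect.~\ref{ssec:isotr}. The first provides a sequence analogous to
Karpman's \emph{spine}~\cite{Kar}.

\begin{prop} \label{pr:spine}
A maximal w-collection of type $C_n$ contains sets $T_0,T_1,\ldots,T_n$ such that
$T_0=[n]$ and $T_t=(T_{t-1}-a_t)\cup\{\bar a_t\}$ for $t=1,\ldots,n$, where
$a_1,\ldots,a_n$ is some ordering of $[n]$.
\end{prop}

\begin{prop} \label{pr:center}
If a maximal w-collection $\Fscr$ of type $C_n$ contains sets $Za$ and $Z\bar a$,
where $a,\bar a\notin Z$, then $Z\in\Fscr\cup\{\emptyset\}$.
\end{prop}

Next we recall from~\cite{DKK3} what we need about combined tilings, or
\emph{combies}. A combi $K$ for the ground set $[m]$ is a subdivision of a
centrally symmetric $2m$-gon into convex tiles, whose vertices are subsets of
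$[m]$. Its edges are \emph{V-edges} $(X,Xi)$, drawn almost vertically upward, and
\emph{H-edges} $(Xi,Xj)$ with $i<j$, drawn almost horizontally to the right. Its
tiles are $\nabla$-tiles with vertices $X,Xi,Xj$, $\Delta$-tiles with vertices
$Xi,Xj,Xij$, and \emph{lenses}.

A lens is bounded by two paths of H-edges from its left vertex $Za$ to its right
vertex $Zb$, where $a<b$. Each path has at least one intermediate vertex. The
intermediate vertices are of the form $Zc$ on the upper path and $Zab-c$ on the
lower path, where $a<c<b$. The \emph{level} of the lens is $|Z|+1$. The following
facts are taken from~\cite[Sects.~3 and~4]{DKK3}.
\smallskip

\noindent\textbf{(K1)} ~Taking the vertex set, $K\mapsto V_K$, is a bijection
between the combies and the maximal weakly separated collections in $2^{[m]}$.
These have $m(m+1)/2+1$ members, including $\emptyset$ and $[m]$.
\smallskip

\noindent\textbf{(K2)} ~Any two vertices of the form $X,Xi$ are joined by an edge.
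The angle between two V-edges leaving (entering) a vertex is filled by
$\nabla$-tiles (resp. $\Delta$-tiles). A vertex $X\ne[m]$ with no leaving V-edge is
an intermediate vertex of the lower path of a lens.
\smallskip

\noindent\textbf{(K3)} ~For $0<h<m$, the vertices of size $h$, together with the
H-edges and lenses on them, form the $h$-th \emph{girdle}. It joins the left and
right boundaries of the polygon and is bounded by $\nabla$-tiles from below and by
$\Delta$-tiles from above. Declaring a lens $\lambda'$ \emph{higher} than a lens
$\lambda$ when the lower path of $\lambda'$ shares an edge with the upper path of
$\lambda$ generates a partial order.
\smallskip

\noindent\textbf{(K4)} ~If $K$ has no lens, then $V_K$ is strongly separated. If
$K$ has a lens of level $h$, then $V_K$ contains five sets $Zi,Zk,Zij,Zik,Zjk$ with
$i<j<k$ and $|Z|=h-2$. Whenever five such sets are present, replacing $Zik$ by
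$Zj$ gives the vertex set of a combi.

\begin{theorem} \label{tm:BC}
Let $\Fscr$ be a maximal w-collection of type $C_n$. Then
$\Fscr\cup\Fscr^\ast\cup\{\emptyset,[2n]\}$ is the vertex set of a combi, and
$|\Fscr|=n^2+n=N+r$.
\end{theorem}

\begin{proof}
By (K1), there is a combi $K$ with $V_K\supseteq\Fscr\cup\Fscr^\ast$. By
Lemma~\ref{lm:fold} and the maximality of $\Fscr$, every non-empty isotropic
vertex of $K$ belongs to $\Fscr$. We show that
\begin{numitem} \label{eq:isotr}
all vertices of $K$ of size at most $n$ are isotropic.
\end{numitem}

First consider size $n$. Take $T_0,\ldots,T_n$ as in Proposition~\ref{pr:spine},
and write $T_{t-1}=Za$ and $T_t=Z\bar a$. By Proposition~\ref{pr:center}, both $Z$
and $Z^\ast=Za\bar a$ are vertices of $K$. For $a<c<\bar a$, a set $Zc$ is not
weakly separated from $Z^\ast$, and a set $Z^\ast-c$ is not weakly separated from
$Z$. So, by~(K2), $(T_{t-1},T_t)$ is an edge shared by a $\nabla$-tile and a
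$\Delta$-tile. Hence the path $T_0T_1\ldots T_n$ is the whole $n$-th girdle, and
the sets $T_t$ are the only vertices of size $n$.

Now suppose that \eqref{eq:isotr} fails, and let $h<n$ be the largest size for
which it fails. A non-isotropic vertex of size $h$ has no leaving V-edge.
By~(K2), it is an intermediate vertex of the lower path of a lens. Among the
lenses of level $h$ with such a vertex, choose a highest one, $\lambda$. Let $Za$
and $Zb$ be its left and right vertices, and let $X=Zab-c$ be a non-isotropic
intermediate vertex.

We claim that $Za$ is isotropic. Otherwise it is an intermediate vertex of the
lower path of a lens $\lambda'$. List the H-edges leaving $Za$ from top to bottom.
The first of them belongs to the lower path of $\lambda'$, one of them belongs to
the upper path of $\lambda$, and any two consecutive ones bound a lens. So
$\lambda'$ is higher than $\lambda$, contrary to the choice of $\lambda$.
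Symmetrically, $Zb$ is isotropic.

Since $Zab\supseteq X$ is not isotropic, it follows that $b=\bar a$. Both $Za$ and
$Z\bar a$ are in $\Fscr$, so $Z\in V_K$ by Proposition~\ref{pr:center}. But $Z$ is
not weakly separated from $X$, because $a<c<b$. This proves~\eqref{eq:isotr}.

The same argument applies to the combi with the vertex set $V_K^\ast$. Hence
$V_K=\Fscr\cup\Fscr^\ast\cup\{\emptyset,[2n]\}$ and
$\Fscr\cap\Fscr^\ast=\{T_0,\ldots,T_n\}$. Therefore,
$$
n(2n+1)+1=2|\Fscr|-(n+1)+2,
$$
which gives $|\Fscr|=n^2+n$.
\end{proof}

\noindent\textbf{Remark 1.} For $n\ge4$, weak separation in $C_n$ differs from
strong separation, as the pair $\{1,4\},\{2,3\}$ shows. It is also more
restrictive than $\parallel$. For example, $\{2\}\parallel\{\bar2\}$, but
$\{2\}\not\sim\{\bar2\}$.

\subsection{Flips} \label{ssec:flips}

\noindent\emph{Proof of Theorem~\ref{tm:main}(i)}. ~Any two reduced words for
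$w_0$ are connected by braid moves. For the corresponding chain $C$, a commutation
preserves $\Gamma(C)$, and any other braid move is a flip. So, by
Theorem~\ref{tm:strong}, the maximal s-collections are connected by flips. This
covers types $F_4$ and $G_2$. In type $C_n$, it suffices to connect a maximal
w-collection $\Fscr$ to an s-collection.

Let $K$ be the combi from Theorem~\ref{tm:BC}. It has no lens of level $n$. The
map $\ast$ acts on combies as a reflection exchanging levels $h$ and $2n-h$, and it
fixes $K$ by~(K1). So if $K$ has a lens, then it has one of level $h<n$. The five
sets in~(K4) then belong to $\Fscr$, and their union $Zijk$ is isotropic. By~(K4)
and its mirror image, we may replace $Zik$ by $Zj$, and then $(Zik)^\ast$ by
$(Zj)^\ast$. Hence $(\Fscr-\{Zik\})\cup\{Zj\}$ is a maximal w-collection. It
differs from $\Fscr$ by a flip in a coset of $\langle s_{h-1},s_h\rangle$, and the
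total size of its members is smaller.

After finitely many steps $K$ has no lens, so $\Fscr\cup\Fscr^\ast$ is strongly
separated in $A_{2n-1}$. Suppose that $X,Y\in\Fscr$ are not strongly separated in
$C_n$. Then $\iota X\to\iota Y$ and $\iota Y\to\iota X$. Recall that $\iota X$ is
the sum of $X$ and $X^\ast$, and note that $\ast$ preserves the relation $\to$ in
$A_{2n-1}$. It follows that $X\to Y'\to X'$ in $A_{2n-1}$ for some
$Y'\in\{Y,Y^\ast\}$ and $X'\in\{X,X^\ast\}$. Proposition~\ref{pr:trans} gives
$X\to X'$, which is impossible since $X\subseteq X'$. So $\Fscr$ is an
s-collection. \hfill$\square$


\section{Proofs} \label{sec:proofs}

We now supply the proofs of Propositions~\ref{pr:ineq}, \ref{pr:spine}
and~\ref{pr:center}.

\subsection{The inequality for weight vectors} \label{ssec:ineq}

\noindent\emph{Proof of Proposition~\ref{pr:ineq}}. ~Scale $z$ so that it has a
non-zero specialization at $q=1$. A monomial in the $E_i$, or in the $F_i$, that
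kills $z$ also kills its specialization. So specializing does not increase
$h^\pm$. We may therefore assume that $V(\Lambda)$ is the simple $\gg$-module, with
$h^\pm$ defined by the classical generators.

Grade $\gg$ and $V(\Lambda)$ by the inner product of the weight with $\gamma$. Let
$\uu$ be the sum of the root spaces of positive degree. Then
$\uu=\uu^+\oplus\uu^-$, where the subalgebras $\uu^+$ and $\uu^-$ involve the
positive and the negative roots, respectively. Put
$$
a:=h^+(\gamma,z)-(\gamma,\zeta),\quad b:=h^-(\gamma,z)-(\gamma,\zeta),\quad
d:=(\gamma^+,\Lambda)-(\gamma,\zeta).
$$
Then $U(\uu^+)_k\,z=0$ for $k>a$, and $U(\uu^-)_k\,z=0$ for $k>b$, where subscripts
now denote degrees.

The algebra $\uu$ is the nilradical of a parabolic subalgebra. So its invariants
in $V(\Lambda)$ form the component of the top degree $(\gamma^+,\Lambda)$. The
module $U(\uu)z$ contains a non-zero invariant, and hence $U(\uu)_d\,z\ne0$.

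We claim that $U(\uu)_d=P+Q$, where
$$
P:=\sum_{k>a}U(\uu^-)_{d-k}\,U(\uu^+)_k\qquad\mbox{and}\qquad
Q:=\sum_{k\le a}U(\uu^+)_k\,U(\uu^-)_{d-k}.
$$
This will finish the proof, since if $d>a+b$, then both $P$ and $Q$ kill $z$.

Consider the graded $\uu$-modules $M^\pm:=U(\uu)/U(\uu)\uu^\mp$, with generators
$m^\pm$. By the Poincar\'e--Birkhoff--Witt theorem, $M^\pm$ is free of rank one
over $U(\uu^\pm)$. Define
$$
\psi\colon U(\uu)_d\to(M^+\otimes M^-)_d,\qquad\psi(u):=u\,(m^+\otimes m^-).
$$
For $u^+\in U(\uu^+)_k$ and $u^-\in U(\uu^-)_{d-k}$, we have
$\psi(u^-u^+)=u^-(u^+m^+\otimes m^-)$. This equals $u^+m^+\otimes u^-m^-$ plus
tensors whose first factor has degree greater than $k$. By this triangularity,
$\psi$ is bijective, and $\psi(P)$ is spanned by the tensors whose first factor has
degree greater than $a$.

Exchanging the roles of $\uu^+$ and $\uu^-$, we see that $\psi(Q)$ is spanned by
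the tensors whose second factor has degree at least $d-a$. These are the tensors
whose first factor has degree at most $a$. So $\psi(P)+\psi(Q)$ is the whole
space, and the claim follows. \hfill$\square$

\subsection{Isotropic sets} \label{ssec:isotr}

Both remaining proofs rely on the following observation.

\begin{lemma} \label{lm:opp}
Let $X,Y$ be isotropic sets with $X\sim Y$, and let $k\in X$ and $\bar k\in Y$ for
some $k\le n$. Then:

{\rm(i)} for each $i<k$, we have $i\in X$ or $\bar i\in Y$;

{\rm(ii)} $X\tl Y$ and $Y\tl X$.
\end{lemma}

\begin{proof}
We have $k\in X-Y^\ast$, $\bar k\in Y^\ast-X$, and $k<\bar k$. Since $X\tl Y^\ast$,
all elements of $Y^\ast-X$ exceed $k$. This gives~(i).

The set $Y^\ast-X$ contains both $Y-X$ and $\overline{X-Y}$. So all elements of
$Y-X$ exceed $k$, and all elements of $X-Y$ are less than $\bar k$. Thus the
symmetric difference of $X$ and $Y$ begins with an element of $X$ and ends with an
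element of $Y$. It therefore splits into an even number of alternating blocks.
Since $X\parallel Y$, there are at most three blocks, so there are exactly two.
This gives~(ii).
\end{proof}

\noindent\emph{Proof of Proposition~\ref{pr:spine}}. ~Let $\Fscr$ be a maximal
w-collection. Form a directed graph $G$ on $[n]$ as follows. For $i<k$, draw the
edge $(i,k)$ if some $X\in\Fscr$ contains $k$ but not $i$. Draw the edge $(k,i)$
if some $Y\in\Fscr$ contains $\bar k$ but not $\bar i$.

We claim that $G$ is acyclic. Otherwise take a shortest directed cycle. Let $k$ be
its largest vertex, and let $(i,k)$ and $(k,j)$ be its edges at $k$. There are
$X,Y\in\Fscr$ with $k\in X\not\ni i$ and $\bar k\in Y\not\ni\bar j$. By
Lemma~\ref{lm:opp}(i), $\bar i\in Y$ and $j\in X$. In particular, $i\ne j$. Then
$(i,j)$ is an edge of $G$: it is provided by $X$ if $i<j$, and by $Y$ if $i>j$.
This gives a shorter cycle.

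Choose an ordering $a_1,\ldots,a_n$ of $[n]$ in which all edges of $G$ go forward,
and define $T_0,\ldots,T_n$ by it. Let $T=T_t$ and $Y\in\Fscr$. Suppose that
$p<y<p'$, where $y\in Y-T$ and $p,p'\in T-Y$. If $y\le n$, then $(p,y)$ is an edge
of $G$. If $y>n$, then $(\bar y,\bar p')$ is an edge of $G$. In both cases the edge
enters $\{a_1,\ldots,a_t\}$ from outside, which is impossible. Hence
$Y\tl T=T^\ast$, and $Y\sim T$ by Lemma~\ref{lm:fold}. By maximality,
$T\in\Fscr$. \hfill$\square$
\medskip

\noindent\emph{Proof of Proposition~\ref{pr:center}}. ~We may assume that $a\le n$
and $Z\ne\emptyset$. By Lemma~\ref{lm:fold} and the maximality of $\Fscr$, it
suffices to show that $Z\tl Y^\ast$ and $Z\parallel Y$ for each $Y\in\Fscr$.

Suppose that $y<p<y'$, where $p\in Z-Y^\ast$ and $y,y'\in Y^\ast-Z$. Since
$Za\tl Y^\ast$ and $Z\bar a\tl Y^\ast$, we must have $y=a$ and $y'=\bar a$. The
element $\bar p$ belongs to $Y\subseteq Y^\ast$ and does not belong to $Za\bar a$.
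If $p<\bar p$, then the triple $a<p<\bar p$ contradicts $Z\bar a\tl Y^\ast$. If
$\bar p<p$, then the triple $\bar p<p<\bar a$ contradicts $Za\tl Y^\ast$. Thus,
$Z\tl Y^\ast$.

For the relation $Z\parallel Y$, we distinguish two cases.
\medskip

\noindent\underline{\emph{Case 1}}: $|Y|\le|Z|$. Then $Y\tl Za$ and $Y\tl Z\bar a$.
An element of $Y-Z$ lying between two elements of $Z-Y$ would have to equal both
$a$ and $\bar a$. So $Y\tl Z$.
\medskip

\noindent\underline{\emph{Case 2}}: $|Y|>|Z|$. Suppose that $y<p<y'$, where
$p\in Z-Y$ and $y,y'\in Y-Z$. Since $Y$ is isotropic, some $b\in\{a,\bar a\}$ is
not in $Y$. Then $Zb\tl Y$ fails, and Lemma~\ref{lm:opp}(ii) shows that $Y$ is
disjoint from $\overline{Zb}$. So $Y\cap\bar Z=\emptyset$, and $Y$ contains neither
$a$ nor $\bar a$.

In particular, $Za\tl Y$ fails, and therefore $Y\tl Za$. As $a,p\in Za-Y$ and
$y<p$, this forces $y<a$. Apply Lemma~\ref{lm:opp}(i) to the pair $Za,Z\bar a$. It
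gives $y\in Z$ or $\bar y\in Z$, and both have been excluded. So $Z\tl Y$.
\hfill$\square$


\section{Chamber domains and branched diagrams} \label{sec:domains}

\subsection{Chamber domains} \label{ssec:chamber}

The next proposition gives assertion~(ii) of Theorem~\ref{tm:main}. Its proof
follows the idea of complementary pairs in~\cite{DKK3}.

\begin{prop} \label{pr:chamber}
If $\Gamma$ is w-pure, then each domain $\Dscr=\Dscr(u,w)$ is w-pure of rank
$\ell(w)-\ell(u)+r$.
\end{prop}

\begin{proof}
We first observe that, for $\gamma\in\Gamma$,
\begin{numitem} \label{eq:simple}
$\gamma\sim s_i\omega_i$ implies that $\gamma=\omega_i$ or $(\gamma,\alpha_i)\le0$.
\end{numitem}
Indeed, if $\gamma\ne\omega_i$, then $s_i\gamma^+\preceq\gamma$, so
$h(s_i\omega_i,\gamma)=(\omega_i,\gamma^+)$. If also $(\gamma,\alpha_i)>0$, then
$h(\gamma,s_i\omega_i)\ge(\gamma,\omega_i)>(\gamma,s_i\omega_i)$, and the defect is
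positive.

Fix maximal chains $C'$ in $[e,u]$, $C$ in $[u,w]$, and $C''$ in $[w,w_0]$, and put
${\cal B}:=\Gamma(C'\cup C'')$. Let $\Fscr$ be a maximal w-collection in $\Dscr$.
Each member of ${\cal B}$ is strongly separated from all members of
$\Dscr\cup{\cal B}$. So $\Fscr\cup{\cal B}$ extends to a maximal w-collection
$\Fscr'$ in $\Gamma$. By purity and Theorem~\ref{tm:crit}(ii), $|\Fscr'|=N+r$.

Let $\gamma\in\Fscr'-{\cal B}$. We show, by induction along $C'$, that $\gamma$ is
non-positive on $\Inv(v)$ for all $v\in C'$. Consider a step $v<vs_i$ of $C'$. Both
$\gamma$ and $vs_i\omega_i$ are non-positive on $\Inv(v)$. Applying
Corollary~\ref{cor:prop}(iii) along a reduced word for $v$, we get
$v^{-1}\gamma\sim s_i\omega_i$. Since $\gamma\ne v\omega_i$, \eqref{eq:simple} gives
$(\gamma,v\alpha_i)\le0$, as required.

By Lemma~\ref{lm:basic}(i), negating both weights preserves the defect. Negation
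corresponds to the map $v\mapsto vw_0$, which reverses the weak order. So the same
argument along $C''$ shows that $\gamma$ is non-negative on $\Phi^+-\Inv(w)$. Thus
$\gamma$ satisfies~\eqref{eq:domain}. Hence $\gamma\in\Dscr$, and therefore
$\gamma\in\Fscr$.

It follows that $|\Fscr|=N+r-|{\cal B}-\Dscr|$. The s-collection
$\Gamma(C)\cup{\cal B}$ has $N+r$ members and meets $\Dscr$ in $\Gamma(C)$, by
Theorem~\ref{tm:strong}. So $|\Fscr|=|\Gamma(C)|=\ell(w)-\ell(u)+r$.
\end{proof}

\subsection{Types $D$ and $E$} \label{ssec:DE}

Take $D_4$ with the simple roots $\eps_1-\eps_2$, $\eps_2-\eps_3$,
$\eps_3-\eps_4$, $\eps_3+\eps_4$, where $\eps_1,\ldots,\eps_4$ is an orthonormal
basis. Here $N+r=16$. The chamber weights are the 8 vectors $\pm\eps_i$, the 24
roots, and the 16 vectors $\frac12(\pm1,\pm1,\pm1,\pm1)$.

\begin{prop} \label{pr:D4}
In type $D_4$, the weights $\eps_4$ and $-\eps_4$ are weakly separated, but any
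w-collection containing both has at most $15$ members.
\end{prop}

\begin{proof}
The Bruhat order on the orbit of $\eps_1$ is
$$
\eps_1\prec\eps_2\prec\eps_3\prec\ \pm\eps_4\ \prec-\eps_3\prec-\eps_2\prec-\eps_1 ,
$$
with $\eps_4$ and $-\eps_4$ incomparable. For a weight
$\delta=(\delta_1,\ldots,\delta_4)$, put $t:=|\delta_4|$,
$M:=\max_{i\le3}\delta_i$, and $M':=\max_{i\le3}(-\delta_i)$. Choose
$\gamma\in\{\eps_4,-\eps_4\}$ with $(\delta,\gamma)=-t$. By
Lemma~\ref{lm:basic}(i),
$$
\df(\delta,\gamma)=\max(M,-t)+\max(M',-t)+t-\max\nolimits_i|\delta_i| .
$$
This is zero for $\delta=\pm\eps_4$, so $\eps_4\sim-\eps_4$. Among the roots, it is
zero only for the six roots $\pm(\eps_i+\eps_j)$ with $i<j\le3$. Among the vectors
$\frac12(\pm1,\pm1,\pm1,\pm1)$, it is zero only for the four vectors with
$\delta_1=\delta_2=\delta_3$. So a w-collection containing $\pm\eps_4$ lies in a
list of $8+6+4=18$ weights.

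This list contains three disjoint pairs $\{\kappa,-\kappa\}$ of defect 1. Indeed,
$h(\kappa,-\kappa)=(\kappa,\kappa)$ whenever $\kappa\preceq-\kappa$, and then
$\df(\kappa,-\kappa)=h(-\kappa,\kappa)+(\kappa,\kappa)$. For $\kappa=\eps_2$ and
$\kappa=\eps_3$, this is $0+1$. For $\kappa=\eps_1+\eps_3$, we have
$I(\kappa)=\{\eps_1+\eps_2,\kappa\}$, and this is $-1+2$. A w-collection misses a
member of each pair, so it has at most $18-3=15$ members.
\end{proof}

Thus $\Gamma$ is not w-pure in type $D_4$. Now let the diagram of $\Phi$ have a
branch vertex. Together with its neighbors, this vertex forms a subdiagram $J$ of
type $D_4$. Let $w_J$ be the longest element of $W_J$. The domain $\Dscr(e,w_J)$
consists of the weights $\omega_k$ with $k\notin J$ and the orbits $W_J\omega_j$
with $j\in J$. The former are weakly separated from all weights. The latter
project bijectively onto the chamber weights of $D_4$, with the same defects, by
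Lemma~\ref{lm:basic}(iii). So $\Dscr(e,w_J)$ is not w-pure. By
Proposition~\ref{pr:chamber}, neither is $\Gamma$. This completes the proof of
Theorem~\ref{tm:main}.
\medskip

\noindent\textbf{Remark 2.} In types $D$ and $E$, one can still ask whether the
w-collections of the largest size $N+r$ are connected by flips. Our arguments do
not decide this.


\end{document}
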